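\documentclass[reqno,12pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\ooo}{\mathcal O}
\newcommand{\hhh}{\mathcal H}
\def\arXiv#1{\href{http://arxiv.org/abs/#1}{arXiv:#1}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}

\title[Stokes and Dirichlet eigenvalues]{The optimal comparison of Stokes and
Dirichlet eigenvalues in dimension three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the eigenvalues $\nu_k$ of the Stokes operator with the eigenvalues
$\lambda_k$ of the Dirichlet Laplacian on a bounded domain in $\R^d$. In the
plane Kelliher proved that $\lambda_k<\nu_k$, and the Weyl law suggests that in
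general there should be at most $d-1$ Stokes eigenvalues per Dirichlet
eigenvalue. We show that this fails for every $d\geq3$ and at every index: the
inequality $\lambda_j\leq\nu_k$ holds for all domains if and only if
$k>d(j-1)$. The examples can be taken diffeomorphic to a ball. They are built
from a junction of $d$ waveguides which traps a single scalar mode but lowers
the energy of $d$ independent flows. We first give an explicit construction in
dimension three and then a perturbative one in all dimensions.
\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues of the Stokes operator are the decay rates of slow motions of a
viscous incompressible fluid in a container -- see \cite{Ga} for the functional
setting and \cite{HMP} for recent work on their dependence on the shape. They
have been compared with the eigenvalues of the scalar Dirichlet Laplacian by
Kelliher \cite{Ke} in the plane, and by Ilyin \cite{Il} and Zhang \cite{Zh} at
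the bottom of the spectrum in any dimension. In this note we find all
inequalities of the form $\lambda_j\leq\nu_k$ between the two sequences which
are valid in a given dimension $d\geq3$.

Let $\Omega\subset\R^d$ be open and bounded, and let $V(\Omega)$ be the closure
in $H^1$ of
\[
C^\infty_{c,\sigma}(\Omega):=\{U\in C_c^\infty(\Omega;\R^d),\ \dive U=0\}.
\]
We denote by $\lambda_1\leq\lambda_2\leq\ldots$ and $\nu_1\leq\nu_2\leq\ldots$
the min-max values of $\int|\nabla u|^2/\int|u|^2$ on $H_0^1(\Omega)$ and on
$V(\Omega)$, respectively. They are the eigenvalues of
\[
\left\{\begin{array}{l}-\Delta u=\lambda u,\\ u|_{\partial\Omega}=0,\end{array}\right.
\qquad\text{and}\qquad
\left\{\begin{array}{l}-\Delta U+\nabla p=\nu U,\ \ \dive U=0,\\
U|_{\partial\Omega}=0.\end{array}\right.
\]
Let $N_D(E)$ and $N_S(E)$ be the numbers of $\lambda_k$'s and of $\nu_k$'s in
$[0,E]$. The inclusion $V(\Omega)\subset H_0^1(\Omega)^d$ gives
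\begin{equation}\label{eq:trivial}
N_S\leq d\,N_D,\ \ \text{ that is, }\ \ \lambda_j\leq\nu_{d(j-1)+1},\ \ j\geq1.
\end{equation}

This bound takes no account of incompressibility, which removes one of the $d$
polarizations of a plane wave. Indeed, on a smooth domain
$N_S(E)/N_D(E)\to d-1$ as $E\to\infty$, by the Weyl law of M\'etivier
\cite{Me}. The natural question is therefore whether
\begin{equation}\label{eq:question}
N_S(E)\leq(d-1)N_D(E)\ \ \text{ for all $E$ and all $\Omega$},
\end{equation}
or at least whether \eqref{eq:trivial} can be improved for some $j$. For $d=2$
the inequality \eqref{eq:question} is true: Kelliher \cite{Ke} showed that
$\lambda_k<\nu_k$ for all $k$ on every bounded Lipschitz domain. Our first
result gives the answer in the physical dimension.

\begin{theorem}\label{th1}
For every $k\geq1$ there exists a smooth bounded domain in $\R^3$, with closure
diffeomorphic to a closed ball, for which
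\begin{equation}\label{eq:main3}
\nu_{3k}<\lambda_{k+1}.
\end{equation}
Consequently, $\lambda_j\leq\nu_k$ holds for all bounded domains in $\R^3$ if
and only if $k>3(j-1)$.
\end{theorem}

Thus \eqref{eq:question} is false and \eqref{eq:trivial} cannot be improved at
any index. The same is true in every dimension $d\geq3$, and one domain can
serve for any finite set of indices -- see Theorem \ref{t:higher} in
\S\ref{s:higher}.

To our knowledge the only earlier improvement of \eqref{eq:trivial} for
$d\geq3$ is the strict inequality $\lambda_1<\nu_1$ \cite{Il,Zh}, and even the
first case of \eqref{eq:question} in $\R^3$, namely $\lambda_2\leq\nu_3$, was
undecided. That case holds with equality for the ball, where
$\nu_1=\nu_2=\nu_3=\lambda_2$ -- see \cite[Appendix A]{HMP}. Theorem \ref{th1}
should be contrasted with the comparison of Dirichlet and Maxwell eigenvalues
by Rohleder \cite{Ro}, and with the comparison of two boundary conditions for
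the Stokes system by Denis--ter Elst \cite{DtE}. In both of them the ratio of
indices suggested by the Weyl law is the correct one.

The mechanism is simple. In a straight tube, the ground state of the cross
section multiplied by the direction of the tube is a divergence free field, and
its energy is exactly the threshold $\Lambda$ of the continuous spectrum. When
three orthogonal tubes cross, the three fields of this kind do not interact,
and each of them can lower its energy at the junction. The three scalar modes
do interact, and only one combination of them is trapped. We close each tube
into a ring of length of order $R$. The flows then gain an amount of order
$1/R$, while the bends move the scalar spectrum only by $\ooo(1/R^2)$.

Trapping at a crossing of waveguides goes back to Schult--Ravenhall--Wyld
\cite{SRW}. That the cross of three square tubes has exactly one eigenvalue
below the threshold was proved by Chesnel--Nazarov \cite{ChNa}. Our Lemma
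\ref{l:crossD} is a version of their result for a truncated cross, and we
include its short proof. For larger $d$ we couple the tubes through small
windows instead. For scalar waveguides that coupling is classical -- see Exner
et al \cite{ESTV} and Gadyl'shin \cite{Gad}. What we add is the comparison with
divergence free fields, which comes down to the inequality $(d-1)^2>d(d-2)$.

Our domains are far from convex and we do not know whether \eqref{eq:question}
holds for convex ones. We also recall that on simply connected planar domains
the $\nu_k$ are the buckling eigenvalues of a clamped plate. Their comparison
with $\lambda_{k+1}$ is the subject of a conjecture of Payne \cite{Pa} (see
\cite{BuLo} for its status), on which the present results have no bearing.

\section{Dimension three}\label{s:three}

Let $e_1,e_2,e_3$ be the standard basis and consider the cross
\begin{equation}\label{eq:cross}
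X=Z_1\cup Z_2\cup Z_3,\ \ \ Z_a=\{x\in\R^3,\ |x_i|<1\text{ for }i\neq a\}.
\end{equation}
For $R$ large let $\Gamma_a$ be the closed curve in the plane spanned by $e_a$
and $e_{a+1}$ (indices are taken cyclically) made of the two segments
\begin{equation}\label{eq:stadium}
\{te_a,\ |t|\leq R\},\ \ \ \{te_a+2Re_{a+1},\ |t|\leq R\},
\end{equation}
and of the two half circles of radius $R$ which join them into a $C^1$ curve.
We keep the part $|x_a|\leq R$ of $Z_a$ and continue it along $\Gamma_a$, with
the same square cross section, to a ring $T_a$. We put
$\Omega_R=T_1\cup T_2\cup T_3$.

\begin{theorem}\label{th2}
There exist $c,R_0>0$ such that for $R\geq R_0$,
\[
\nu_3(\Omega_R)\leq\frac{\pi^2}2-\frac cR,\ \ \ \
\lambda_2(\Omega_R)\geq\frac{\pi^2}2-\frac1{4(R-1)^2}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th1} assuming Theorem \ref{th2}]
Fix $R$ so large that $\nu_3(\Omega_R)<\lambda_2(\Omega_R)$. A disjoint union
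$\Omega$ of $k$ translates of $\Omega_R$ then satisfies \eqref{eq:main3}. Each
$T_a$ is homotopy equivalent to a circle, and any two of the rings meet exactly
in the cube $(-1,1)^3$. The Mayer--Vietoris sequence gives $H_2(\Omega)=0$.
Lemma \ref{l:ball} below therefore replaces $\Omega$ by a domain diffeomorphic
to a ball, without losing the strict inequality \eqref{eq:main3}.

If $k>3(j-1)$ then $\lambda_j\leq\nu_k$ by \eqref{eq:trivial}. If
$1\leq k\leq3(j-1)$, then $\nu_k\leq\nu_{3(j-1)}<\lambda_j$ on the domain
constructed for the index $j-1$.
\end{proof}

The next two subsections will be used again in \S\ref{s:higher}, so we write
them for any $d\geq3$.

\subsection{Removing the topology}
We regard $\R^d$ as a subset of the sphere $\mathbb S^d=\R^d\cup\{\infty\}$ and
use the disc theorem \cite{Pal}, \cite[\S8.3]{Hi}: in a connected oriented
manifold of dimension $d\geq2$, any two orientation preserving embeddings of a
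finite disjoint union of closed $d$-discs differ by a diffeomorphism of the
manifold. It follows that finitely many disjoint embedded discs are always
contained in one embedded disc. It also follows that the closure of the
complement of an embedded disc in $\mathbb S^d$ is a disc.

\begin{lemma}\label{l:ball}
Let $\Omega\subset\R^d$ be open and bounded, with $H_{d-1}(\Omega)=0$. For any
$n\geq1$ and $\eta>0$ there is a smooth bounded domain $\Omega'$, with closure
diffeomorphic to a closed ball, such that
\[
\nu_j(\Omega')\leq\nu_j(\Omega)+\eta,\ \ \
\lambda_j(\Omega')\geq\lambda_j(\Omega)-\eta,\ \ \ j=1,\ldots,n.
\]
\end{lemma}

\begin{proof}
Approximating the first $n$ Stokes eigenfunctions by elements of
$C^\infty_{c,\sigma}(\Omega)$, we find a smooth open set $G\Subset\Omega$ with
$\nu_j(G)\leq\nu_j(\Omega)+\eta$ for $j\leq n$. By Alexander duality
$\mathbb S^d\setminus\Omega$ is connected, so it lies in one component of
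$\mathbb S^d\setminus\bar G$. We add the closures of the other components to
$G$, and may thus assume that $M:=\mathbb S^d\setminus\bar G$ is connected.

Let $B\supset\bar G$ be an open ball. For each $i\geq1$ choose finitely many
disjoint closed balls in $B\setminus\bar G$ which fill it up to a set of
measure $1/i$. These balls and $\mathbb S^d\setminus B$ are contained in one
embedded disc $D_i\subset M$. Then $\Omega_i:=\mathbb S^d\setminus D_i$ has
closure diffeomorphic to a closed ball, and
\[
G\subset\Omega_i\subset B,\ \ \ |\Omega_i\setminus G|\leq1/i.
\]
In particular $\nu_j(\Omega_i)\leq\nu_j(G)$ and
$\lambda_j(\Omega_i)\leq\lambda_j(G)$. The first $n$ Dirichlet eigenfunctions
of $\Omega_i$ are thus bounded in $H_0^1(B)$, and along a subsequence they
converge weakly in $H^1$ and strongly in $L^2$. The limits are orthonormal and
vanish almost everywhere outside $G$. Since $G$ is smooth they belong to
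$H_0^1(G)$. Hence
$\liminf\lambda_j(\Omega_i)\geq\lambda_j(G)\geq\lambda_j(\Omega)$ along that
subsequence, and we take $\Omega'=\Omega_i$ with $i$ large.
\end{proof}

\subsection{From junctions to bounded domains}\label{s:junction}
Put
\[
\omega=(-1,1)^{d-1},\ \ \ \varphi(y)=\prod_{i=1}^{d-1}\cos\frac{\pi y_i}2,\ \ \
\Lambda=\frac{(d-1)\pi^2}4,
\]
so that $\varphi$ is the normalized Dirichlet ground state of $\omega$ and
$\Lambda$ is its eigenvalue. For $a=1,\ldots,d$ we identify $\R^{d-1}$ with
$e_a^\perp$ using the remaining coordinates. Given points $m_a\in e_a^\perp$
and a smooth function $\rho:\R\to(0,1]$, we define the tubes
\begin{equation}\label{eq:tube}
Z_a=\{te_a+m_a+\rho(t)y,\ t\in\R,\ y\in\omega\}
\end{equation}
and, in the coordinates $(t,y)$, the flows
\begin{equation}\label{eq:flow}
P_a=\rho(t)^{1-d}\varphi(y)\big(e_a+\rho'(t)y\big)\ \text{ in }Z_a,\ \ \
P_a=0\ \text{ outside }Z_a.
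\end{equation}
The field $P_a$ is locally Lipschitz. It is divergence free, since the axial
and the transversal parts of its divergence are
$\mp\rho^{-d}\rho'\,((d-1)\varphi+y\cdot\nabla\varphi)$. For $f\in\R^d$ we
write $P_f=\sum_af_aP_a$.

Let $\ell>1+\max_a|m_a|_\infty$ be such that $\supp(1-\rho)\subset(-\ell,\ell)$,
and let $Q=(-\ell,\ell)^d$. By a {\em junction} we mean a set
\[
X=Z_1\cup\ldots\cup Z_d\cup O,\ \ \ O\Subset Q\ \text{ open, possibly empty}.
\]
We put $X_0=X\cap Q$ and denote by $\hhh$ the space of restrictions to $X_0$ of
functions in $H_0^1(X)$. No boundary condition is thus imposed on the $2d$ end
faces. For functions and for vector fields we use the quadratic form
\[
q(u)=\int_{X_0}\big(|\nabla u|^2-\Lambda|u|^2\big)dx,
\]
and $q(\cdot,\cdot)$ denotes the associated bilinear form. We look for
junctions with the following two properties.
\begin{itemize}
\item[(D)] There is a linear functional $F$ on $\hhh$ such that $q(u)\geq0$
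whenever $F(u)=0$.
\item[(S)] There are $\gamma>0$ and a linear map
$\R^d\ni f\mapsto v_f\in V(X_0)$ such that $q(P_f+v_f)\leq-\gamma|f|^2$.
\end{itemize}

We close the tubes as before. The part $|t|\leq R$ of $Z_a$ is continued along
$m_a+\Gamma_a$ to a ring $T_a$, with $\Gamma_a$ as in \eqref{eq:stadium}. The
cross section is the product of $(-1,1)$, in the direction normal to the curve
in its plane, and of $(-1,1)^{d-2}$ in the remaining coordinates. We set
$\Omega_R=T_1\cup\ldots\cup T_d\cup O$.

\begin{proposition}\label{p:close}
Suppose that the junction $X$ satisfies {\rm(D)} and {\rm(S)}. Then there is
$c>0$ such that for all large $R$,
\begin{equation}\label{eq:close}
\nu_d(\Omega_R)\leq\Lambda-\frac cR,\ \ \ \
\lambda_2(\Omega_R)\geq\Lambda-\frac1{4(R-1)^2}.
\end{equation}
If in addition $q(u)\geq-\sigma\|u\|_{L^2(X_0)}^2$ on $\hhh$, with $\sigma>0$,
then $\lambda_1(\Omega_R)\geq\Lambda-\sigma$ for all large $R$.
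\end{proposition}

\begin{proof}
We first check that the rings are disjoint outside $Q$. Since $d\geq3$, the
planes of two different curves $\Gamma_a$, $\Gamma_b$ have at most a coordinate
axis in common. The axis $\R e_{a+1}$ meets $\Gamma_a$ at $0$ and $2Re_{a+1}$,
and it meets $\Gamma_{a+1}$ in $[-R,R]e_{a+1}$. So the curves meet only at the
origin. By scaling, $\Gamma_a\setminus(-R,R)e_a$ is at distance at least $R/C$
from the other curves. The straight parts $Z_a\setminus Q$ are disjoint by the
choice of $\ell$. Hence for large $R$ the sets $T_a\setminus Q$ are disjoint and
$\Omega_R\cap Q=X_0$.

Let $u\in H_0^1(\Omega_R)$. On the straight parts of $T_a\setminus Q$ we have
$\int|\nabla u|^2\geq\Lambda\int u^2$, by integrating over cross sections. On a
bend we use polar coordinates $(r,\vartheta)$ in the plane of the curve, with
$|r-R|<1$. For $w=r^{1/2}u$,
\[
\int|\partial_ru|^2\,r\,dr=\int\Big(|\partial_rw|^2-\frac{w^2}{4r^2}\Big)dr
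\geq\Big(\frac{\pi^2}4-\frac1{4(R-1)^2}\Big)\int u^2\,r\,dr.
\]
Each of the other $d-2$ transversal directions contributes $\pi^2/4$.
Therefore
\[
\int_{\Omega_R}\big(|\nabla u|^2-\Lambda u^2\big)\geq
q(u)-\frac1{4(R-1)^2}\int_{\Omega_R\setminus Q}u^2.
\]
Since $u|_{X_0}\in\hhh$, the min-max principle gives both lower bounds.

We now continue $P_a$ around $T_a$ as $\varphi\,\tau$, where $\tau$ is the unit
tangent to $\Gamma_a$ and $\varphi$ is a function on the cross section. The
resulting field is Lipschitz and divergence free. It belongs to $V(T_a)$: if we
replace $\varphi$ by approximations in $C_c^\infty(\omega)$ we obtain compactly
supported divergence free fields which converge in $H^1$, and these can be
mollified. The straight parts of $T_a\setminus Q$ do not contribute to
$\int(|\nabla P_a|^2-\Lambda|P_a|^2)$. The two bends contribute
\[
2\pi\int_\omega\Big(|\nabla\varphi|^2-\Lambda\varphi^2
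+\frac{\varphi^2}{(R+y_1)^2}\Big)(R+y_1)\,dy
=2\pi\int_\omega\frac{\varphi^2}{R+y_1}\,dy\leq\frac{2\pi}{R-1},
\]
where we used that $\varphi$ is even in $y_1$. Hence
$U_f=P_f+v_f\in V(\Omega_R)$ satisfies
\[
\int_{\Omega_R}\big(|\nabla U_f|^2-\Lambda|U_f|^2\big)
\leq-\Big(\gamma-\frac{2\pi}{R-1}\Big)|f|^2,\ \ \
\int_{\Omega_R}|U_f|^2\leq CR|f|^2.
\]
For large $R$ these fields form a space of dimension $d$ on which the Rayleigh
quotient is at most $\Lambda-c/R$.
\end{proof}

\noindent
{\bf Remark.} The assumption $d\geq3$ was needed to keep the rings apart. Two
closed curves in the plane cannot cross exactly once, so the construction does
not conflict with \cite{Ke}.

\subsection{The scalar form on the cross}
We return to \eqref{eq:cross}. It is a junction with $d=3$, $m_a=0$, $\rho=1$,
$O=\emptyset$ and $\ell=2$, and $\Lambda=\pi^2/2$. Up to a null set, $X_0$ is
the union of the cube $K=(-1,1)^3$ and of the three pairs of arms
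$A_j=X_0\cap\{|x_j|>1\}$.

\begin{lemma}\label{l:crossD}
If $u\in\hhh$ and $\int_Ku=0$ then $q(u)\geq0$.
\end{lemma}

\begin{proof}
The form is invariant under the three coordinate reflections, and components of
different parities are $q$-orthogonal. Each component of $u$ has zero mean on
$K$. We may therefore assume that $u$ is even or odd in each variable. The
contribution of every $A_j$ to $q(u)$ is non-negative.

Suppose that $u$ is even in all variables. The first non-zero Neumann
eigenvalue of $K$ on such functions is $\pi^2>\Lambda$, so the contribution of
$K$ is non-negative too.

Otherwise we may assume that $u$ is odd in $x_3$. Then
$\int_K|\partial_3u|^2\geq\frac{\pi^2}4\int_Ku^2$. On the cross sections of
$A_1$ and $A_2$ the lowest Dirichlet eigenvalue for functions odd in $x_3$ is
$5\pi^2/4$. Discarding $A_3$ we obtain
\begin{equation}\label{eq:lines}
q(u)\geq\sum_{j=1}^2\Big(\int_K\big(|\partial_ju|^2-\alpha^2u^2\big)
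+\int_{A_j}\big(|\partial_ju|^2+\mu^2u^2\big)\Big),
\end{equation}
where $\alpha^2=\pi^2/8$ and $\mu^2=3\pi^2/4$. For a function $g$ of one
variable,
\begin{gather*}
\int_{-1}^1(g'^2-\alpha^2g^2)\,dt+\alpha\tan\alpha\,\big(g(1)^2+g(-1)^2\big)
=\int_{-1}^1\big(g'+\alpha\tan(\alpha t)g\big)^2dt,\\
\int_1^2(g'^2+\mu^2g^2)\,dt-\mu\tanh\mu\;g(1)^2
=\int_1^2\big(g'+\mu\tanh(\mu(2-t))g\big)^2dt,
\end{gather*}
and the second identity has a mirror image on $(-2,-1)$. Since
\[
\alpha\tan\alpha<2.3<2.6<\mu\tanh\mu,
\]
the $j$-th term in \eqref{eq:lines} is non-negative on every line parallel to
$e_j$.
\end{proof}

\subsection{Flows through the cross}
Here $P_a=\varphi_ae_a$, where $\varphi_a$ is equal to $\varphi$ on the cross
sections of $Z_a$ and to $0$ outside $Z_a$.

\begin{lemma}\label{l:crossS}
The cross satisfies {\rm(S)}.
\end{lemma}

\begin{proof}
The components of $P_f$ are $f_a\varphi_a$, and hence
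$q(P_f)=\sum_af_a^2q(\varphi_a)=0$. Define $w_f\in V(X_0)$, linear in $f$, by
\[
\int\nabla w_f\cdot\nabla v=q(P_f,v),\ \ \ \forall v\in V(X_0).
\]
Suppose that $w_f=0$. Testing with $v=\operatorname{curl}\operatorname{curl}\psi$,
$\psi\in C_c^\infty(X_0;\R^3)$, and using $\dive P_f=0$, we get
$\Delta(\Delta+\Lambda)P_f=0$ in $X_0$. So $P_f$ is smooth in $X_0$. But the
normal derivative of $\varphi_a$ jumps across the open faces
$\{x_b=\pm1\}$, $b\neq a$, of $K$, and these lie in $X_0$. Hence $f=0$.

It follows that $\|\nabla w_f\|_{L^2}^2\geq\gamma|f|^2$ for some $\gamma>0$, and
\[
q(P_f-w_f)=-2\|\nabla w_f\|_{L^2}^2+q(w_f)\leq-\|\nabla w_f\|_{L^2}^2
\leq-\gamma|f|^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th2}}
Lemma \ref{l:crossD} gives (D), with $F(u)=\int_Ku$, and Lemma \ref{l:crossS}
gives (S). The theorem is then \eqref{eq:close} with $d=3$. \hfill$\square$

\section{Higher dimensions}\label{s:higher}

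The general form of Theorem \ref{th1} is the following.

\begin{theorem}\label{t:higher}
Let $d\geq3$ and $n\geq1$. There exists a smooth bounded domain in $\R^d$, with
closure diffeomorphic to a closed ball, for which
\begin{equation}\label{eq:maind}
\lambda_k\leq\nu_{d(k-1)+1}\leq\ldots\leq\nu_{dk}<\lambda_{k+1},\ \ \
k=1,\ldots,n.
\end{equation}
Consequently, $\lambda_j\leq\nu_k$ holds for all bounded domains in $\R^d$ if
and only if $k>d(j-1)$.
\end{theorem}

The numerical inequality behind Lemma \ref{l:crossD} is particular to $d=3$.
We now take $d$ disjoint tubes, join every pair by a small window, and make
each tube slightly narrower in one place. To first order in a small parameter
$\epsilon$, the scalar form reduces to a form in the amplitudes $c\in\R^d$ of
the $d$ threshold modes,
\begin{equation}\label{eq:effD}
\epsilon\Big(\beta|c|^2-\sum_{a<b}(c_a+c_b)^2\Big)
=\epsilon\Big((\beta-d+2)|c|^2-\big({\textstyle\sum_a}c_a\big)^2\Big).
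\end{equation}
Here $\beta$ measures the narrowing, and the sum over pairs is the signless
Laplacian of the complete graph. For flows we will get the upper bound
\begin{equation}\label{eq:effS}
\epsilon\Big(\beta|f|^2-\theta\sum_{a<b}|f_ae_a+f_be_b|^2\Big)
=\epsilon\big(\beta-\theta(d-1)\big)|f|^2,
\end{equation}
with any $\theta<(d-1)/d$. As $(d-1)^2/d>d-2$, we can fix, once and for all,
$\theta$ and $\beta$ such that
\begin{equation}\label{eq:beta}
\theta<\frac{d-1}d,\ \ \ \ d-2<\beta<\theta(d-1).
\end{equation}
Then \eqref{eq:effD} has at most one negative direction and \eqref{eq:effS} is
negative definite. The estimates which justify this are Lemmas \ref{l:weakD}
and \ref{l:weakS}.

\subsection{A window in a flat wall}
Write points of $\R^d$ as $(x,z)\in\R^{d-1}\times\R$ and let
\[
W=\{|x|<1,\ z=0\},\ \ \ \mathcal D=\{z\neq0\}\cup W.
\]
We define
\begin{equation}\label{eq:kappa}
\kappa=\sup_{0\neq w\in C_c^\infty(\mathcal D)}
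\frac{\big(\int_Ww\big)^2}{\int|\nabla w|^2}.
\end{equation}
The trace and Sobolev inequalities show that $0<\kappa<\infty$. For a window of
radius $\delta$ the constant becomes $\kappa\delta^d$. The next lemma says that
incompressibility costs at most the factor $(d-1)/d$.

\begin{lemma}\label{l:window}
There is a linear map
$\R^{d-1}\ni\xi\mapsto v_\xi\in C^\infty_{c,\sigma}(\mathcal D)$ such that
\[
2\int_W\xi\cdot v_\xi-\int|\nabla v_\xi|^2\geq\theta\kappa|\xi|^2,
\]
where $\xi$ is regarded as a vector tangent to the wall.
\end{lemma}

\begin{proof}
Averaging $w$ over rotations in $x$ preserves the numerator in
\eqref{eq:kappa} and does not increase the denominator. The same is true when
$w$ is replaced by the harmonic extension of its trace to the two half-spaces.
By \eqref{eq:beta} there is thus a radial $g\in C_c^\infty(W)$ with
\begin{equation}\label{eq:g}
\frac{d-1}d\,\frac{\big(\int g\big)^2}{E}>\theta\kappa,\ \ \ \
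E:=2\int|\zeta|\,|\hat g(\zeta)|^2d\zeta,
\end{equation}
where the Fourier transform in $x$ is unitary. For $z>0$ put
\[
w=e^{-z|D_x|}g,\ \ \ p=-|D_x|^{-1}\xi\cdot\nabla_xw,\ \ \ v=w\,\xi-z\nabla p.
\]
Then $p$ is harmonic and $\partial_zp=\xi\cdot\nabla_xw$, so $\dive v=0$, and
$v=g\xi$ on $\{z=0\}$. We extend $v$ to $z<0$ by reflection, with the
tangential part even and the normal part odd.

Write $\xi=\xi_\parallel\,\zeta/|\zeta|+\xi_\perp$, with $\xi_\perp\perp\zeta$,
and $s=z|\zeta|$. For $z>0$ the tangential component of $\hat v$ orthogonal to
$\zeta$, its component along $\zeta$ and its normal component are
\[
\xi_\perp e^{-s}\hat g,\ \ \ \ \xi_\parallel(1-s)e^{-s}\hat g,\ \ \ \
-i\xi_\parallel se^{-s}\hat g.
\]
As $|\zeta|^{-1}$ is locally integrable in $\R^{d-1}$, we have $v\in H^1(\R^d)$.
Using
\[
\int_0^\infty\big((2-s)^2+2(1-s)^2+s^2\big)e^{-2s}ds=2
\]
and the fact that $g$ is radial, we find
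\[
\int|\nabla v|^2=2\int|\zeta|\,|\hat g|^2
\big(|\xi_\perp|^2+2\xi_\parallel^2\big)d\zeta=\frac d{d-1}E\,|\xi|^2.
\]
Hence, with $t=\frac{d-1}{dE}\int g$,
\begin{equation}\label{eq:gain}
2\int_W\xi\cdot tv-\int|\nabla(tv)|^2
=\frac{d-1}d\,\frac{\big(\int g\big)^2}E\,|\xi|^2.
\end{equation}

It remains to approximate $v$. Let $\psi(x,z)=z\chi(z)g(x)$, where
$\chi\in C_c^\infty(\R)$ is equal to $1$ near $0$. The field
$v^0=(\xi\,\partial_z\psi,-\xi\cdot\nabla_x\psi)$ belongs to
$C^\infty_{c,\sigma}(\mathcal D)$ and has the trace $g\xi$ on $\{z=0\}$. On a
half-space, every divergence free field in $H_0^1$ is an $H^1$ limit of smooth
compactly supported divergence free fields \cite[\S III.4]{Ga}. Applying this
to $v-v^0$ on each side of the wall, we see that $v$ is an $H^1$ limit of
elements of $C^\infty_{c,\sigma}(\mathcal D)$. We approximate $tv$ for $\xi$ in
a basis and extend by linearity. The lemma follows from \eqref{eq:gain} and the
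strict inequality \eqref{eq:g}.
\end{proof}

\noindent
{\bf Remark.} The factor $2$ between the two tangential polarizations is
familiar from shear flows over slotted walls -- see Philip \cite{Ph}.

\subsection{Tubes in pairwise contact}
We arrange the tubes so that any two share a piece of a wall. For that we
partition the edges of the complete graph into stars, as in the theory of
neighborly boxes \cite{Za}. For $1\leq a<b\leq d$ let
\[
i(a,b)=\left\{\begin{array}{ll}
a-1,&a\geq2,\\ d,&a=1,\ b<d,\\ d-1,&a=1,\ b=d.\end{array}\right.
\]
Then $i(a,b)\notin\{a,b\}$, and pairs with the same value of $i$ have the same
first element. We can therefore define the coordinates of the points
$m_a\in e_a^\perp$ by
\[
m_{a,i}=1,\ \ m_{b,i}=-1\ \ \text{ if }i=i(a,b),
\]
all other coordinates being $0$. With this choice $|m_{a,j}-m_{b,j}|\leq1$ for
$j\neq i(a,b)$. We also set
\[
\ell=5,\ \ \ \rho=1-\epsilon h,\ \ \ 0\leq h\in C_c^\infty((3,4)),\ \ \
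2\Lambda\int h=\beta.
\]

The tubes $Z_a$ and $Z_b$ given by \eqref{eq:tube} lie on opposite sides of the
hyperplane $\Sigma_{ab}=\{x_{i(a,b)}=0\}$, so all tubes are disjoint. Let
$p_{ab}\in\Sigma_{ab}$ be the point with coordinates
\[
x_a=m_{b,a},\ \ \ x_b=m_{a,b},\ \ \ x_j=\tfrac12(m_{a,j}+m_{b,j})\ \text{ for }
j\neq a,b.
\]
The hyperplane cuts the ball $B(p_{ab},\frac12)$ into two halves, one contained
in $Z_a$ and the other in $Z_b$. In particular the points $p_{ab}$ are
distinct. The narrowing takes place away from these balls. As before let
$\varphi_a$ be equal to $\varphi(y)$ in $Z_a$ and to $0$ elsewhere. The inward
normal derivatives of $\varphi_a$ and of $\varphi_b$ at $p_{ab}$ are both equal
to
\[
g_{ab}=\frac\pi2\prod_{j\neq a,b,i(a,b)}
\cos\frac{\pi(m_{a,j}-m_{b,j})}4>0.
\]
We complete the definition of the junction $X=X^\epsilon$ by putting
\begin{equation}\label{eq:delta}
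O=\bigcup_{a<b}B(p_{ab},\delta_{ab}),\ \ \ \
\kappa\,g_{ab}^2\,\delta_{ab}^d=\epsilon.
\end{equation}
For small $\epsilon$ this adds to the tubes exactly the windows
$W_{ab}=\Sigma_{ab}\cap B(p_{ab},\delta_{ab})$. In what follows $o(\cdot)$
refers to $\epsilon\to0$, and all remainders are uniform with respect to the
functions involved.

\subsection{The scalar form}

\begin{lemma}\label{l:weakD}
For small $\epsilon$ the junction $X^\epsilon$ satisfies {\rm(D)}. Moreover,
$q(u)\geq-C\epsilon\|u\|^2_{L^2(X_0)}$ for all $u\in\hhh$, with $C$ independent
of $\epsilon$.
\end{lemma}

\begin{proof}
We use the coordinates $(t,y)$ of \eqref{eq:tube} to identify $Z_a\cap Q$ with
the fixed box $Y_a=(-\ell,\ell)\times\omega$. Near the windows this
identification is an isometry. Let $\|\cdot\|$ be the norm of
$\bigoplus_aH^1(Y_a)$. Then
\[
q(u)=\sum_a\int_{Y_a}\Big(\rho^{-2}|\nabla_yu|^2
+\big(\partial_tu-\tfrac{\rho'}\rho\,y\cdot\nabla_yu\big)^2
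-\Lambda u^2\Big)\rho^{d-1}dt\,dy.
\]
If $q_0$ is the same expression with $\rho=1$, we have
\begin{equation}\label{eq:q0}
|q(u,v)-q_0(u,v)|\leq C\epsilon\|u\|\|v\|,\ \ \ \
q(\varphi_a)=\beta\epsilon+\ooo(\epsilon^2).
\end{equation}
We decompose $u\in\hhh$ as
\[
u=\Phi+w,\ \ \ \Phi=\sum_ac_a\varphi_a,\ \ \
\int_{Y_a}w\varphi_a\,dt\,dy=0,\ \ a=1,\ldots,d,
\]
and put $s_{ab}=g_{ab}\int_{W_{ab}}w$. We need two lower bounds for $q_0(w)$.

The first one is
\begin{equation}\label{eq:coercive}
q_0(w)\geq\gamma_0\|w\|^2,
\end{equation}
for small $\epsilon$ and with $\gamma_0>0$ independent of $\epsilon$. If it
were false, there would be $\epsilon_j\to0$ and functions $w_j$ as above with
$\|w_j\|=1$ and $\limsup q_0(w_j)\leq0$. A subsequence converges weakly in
$H^1$ and strongly in $L^2$ to some $w_\infty$. This limit is not zero, since
$q_0(w_j)=1-(\Lambda+1)\|w_j\|_{L^2}^2$. The windows shrink to points, so
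$w_\infty$ vanishes on the lateral boundary of each $Y_a$, and
$q_0(w_\infty)\leq0$. That forces $w_\infty$ to be a constant multiple of
$\varphi_a$ on each $Y_a$, which contradicts orthogonality.

The second bound is
\begin{equation}\label{eq:capacity}
q_0(w)\geq\epsilon^{-1}\sum_{a<b}s_{ab}^2-o(1)\|w\|^2.
\end{equation}
To prove it, let $\vartheta_{ab}$ be the function of $r=|x-p_{ab}|$ which is
equal to $0$ for $r\leq\delta_{ab}$, to $\pi/2$ for $r\geq\delta_{ab}^{1/2}$,
and is affine in $\log r$ in between. Put $\chi_{ab}=\cos\vartheta_{ab}$ and
$\chi_0=\prod_{a<b}\sin\vartheta_{ab}$. For small $\epsilon$ the $\chi_{ab}$
have disjoint supports, so $\chi_0^2+\sum\chi_{ab}^2=1$. The localization
formula \cite[Theorem 3.2]{CFKS} reads
\[
q_0(w)=q_0(\chi_0w)+\sum_{a<b}\int\Big(|\nabla(\chi_{ab}w)|^2
-\big(\Lambda\chi_{ab}^2+|\nabla\vartheta_{ab}|^2\big)w^2\Big).
\]
The first term is non-negative, because $\chi_0w$ vanishes on all lateral
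boundaries. We have
$\Lambda\chi_{ab}^2+|\nabla\vartheta_{ab}|^2\leq C|\log\epsilon|^{-2}r^{-2}$.
Since $d\geq3$, Hardy's inequality in the two halves of $B(p_{ab},\frac12)$
gives $\int_{r<1/2}w^2r^{-2}\leq C\|w\|^2$. So the negative terms are
$o(1)\|w\|^2$. Finally, \eqref{eq:kappa} applied to $|\chi_{ab}w|$ and
\eqref{eq:delta} give
\begin{equation}\label{eq:trace}
\Big(g_{ab}\int_{W_{ab}}|w|\Big)^2\leq\epsilon\int|\nabla(\chi_{ab}w)|^2
\leq C\epsilon\|w\|^2,
\end{equation}
and \eqref{eq:capacity} follows.

For the cross term we integrate by parts in each $Y_a$. The normal derivative
of $\varphi_a$ vanishes on the end faces, and $w$ vanishes on the lateral
boundary outside the windows. On $W_{ab}$ the inward normal derivatives of
$\varphi_a$ and $\varphi_b$ are $g_{ab}+o(1)$. By \eqref{eq:trace},
\begin{equation}\label{eq:crossterm}
q_0(\Phi,w)=-\sum_{a<b}(c_a+c_b)s_{ab}+o(\epsilon^{1/2})|c|\,\|w\|.
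\end{equation}

Fix $0<\eta<1$ with $(1-\eta)\beta>d-2$. We bound $\eta q_0(w)$ by
\eqref{eq:coercive} and $(1-\eta)q_0(w)$ by \eqref{eq:capacity}. Together with
\eqref{eq:q0} and \eqref{eq:crossterm} this gives, for small $\epsilon$,
\[
\begin{split}
q(u)\geq{}&\big(\beta\epsilon-C\epsilon^2\big)|c|^2
+\sum_{a<b}\Big(\frac{1-\eta}\epsilon\,s_{ab}^2-2(c_a+c_b)s_{ab}\Big)\\
&+\tfrac12\eta\gamma_0\|w\|^2-o(\epsilon^{1/2})|c|\,\|w\|.
\end{split}
\]
Completing the squares in $s_{ab}$ and in $\|w\|$, we obtain
\[
q(u)\geq\epsilon\Big((\beta-o(1))|c|^2
-\frac1{1-\eta}\sum_{a<b}(c_a+c_b)^2\Big).
\]
If $F(u):=\sum_ac_a=0$, the sum over pairs is equal to $(d-2)|c|^2$, and
$q(u)\geq0$ for small $\epsilon$. For general $u$ the right hand side is at
least $-C\epsilon|c|^2$, and $|c|\leq C\|u\|_{L^2(X_0)}$.
\end{proof}

\subsection{Flows past the windows}

\begin{lemma}\label{l:weakS}
For small $\epsilon$ the junction $X^\epsilon$ satisfies {\rm(S)}.
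\end{lemma}

\begin{proof}
In \eqref{eq:flow} the transversal components and their derivatives are
$\ooo(\epsilon)$, and so is the axial derivative of the axial component. Hence
\[
q(P_a)=\Lambda\int(\rho^{-2}-1)\rho^{1-d}\,dt+\ooo(\epsilon^2)
=\beta\epsilon+\ooo(\epsilon^2).
\]
The tubes are disjoint, so $q(P_f)=(\beta\epsilon+\ooo(\epsilon^2))|f|^2$.

Since $i(a,b)\notin\{a,b\}$, the vector $\xi_{ab}=f_ae_a+f_be_b$ is tangent to
$\Sigma_{ab}$. We apply Lemma \ref{l:window} with $\Sigma_{ab}$ as the wall and
put
\[
v_f=\sum_{a<b}v_{ab},\ \ \ \
v_{ab}(x)=g_{ab}\,\delta_{ab}\,v_{\xi_{ab}}\Big(\frac{x-p_{ab}}{\delta_{ab}}\Big).
\]
For small $\epsilon$ the $v_{ab}$ belong to $C^\infty_{c,\sigma}(X_0)$ and have
disjoint supports. Near $p_{ab}$ we have
$P_f=f_a\varphi_ae_a+f_b\varphi_be_b$, and integration by parts on both sides
of the wall gives
\[
q(P_f,v_{ab})=-g_{ab}^2\delta_{ab}^d\int_W\xi_{ab}\cdot v_{\xi_{ab}}
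+o(\epsilon)|f|^2.
\]
By scaling, $q(v_{ab})\leq g_{ab}^2\delta_{ab}^d\int|\nabla v_{\xi_{ab}}|^2$.
Lemma \ref{l:window} and \eqref{eq:delta} now show that
\[
q(P_f+v_f)\leq\epsilon\Big((\beta+o(1))|f|^2-\theta\sum_{a<b}|\xi_{ab}|^2\Big)
=\epsilon\big(\beta-\theta(d-1)+o(1)\big)|f|^2.
\]
By \eqref{eq:beta} this is negative definite for small $\epsilon$.
\end{proof}

\subsection{Proof of Theorem \ref{t:higher}}
We apply Proposition \ref{p:close} to $X^\epsilon$, taking first $\epsilon$
small and then $R$ large. Lemmas \ref{l:weakD} and \ref{l:weakS} give
\begin{equation}\label{eq:block}
\Lambda-C\epsilon\leq\lambda_1(\Omega_R)\leq\nu_d(\Omega_R)
<\min\big(\Lambda,\lambda_2(\Omega_R)\big).
\end{equation}
In particular the ratio $\nu_d/\lambda_1$ can be made as close to $1$ as we
like. The set $\Omega_R$ is a union of $d$ disjoint rings and of disjoint
balls, and each ball meets the union of the rings in two half-balls. Hence
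$H_{d-1}(\Omega_R)=0$, by the Mayer--Vietoris sequence.

We now choose inductively dilates $\Omega^1,\ldots,\Omega^n$ of such domains so
that the intervals
\[
I_k:=\Big(\nu_d(\Omega^k),\ \min_{j\leq k}\lambda_2(\Omega^j)\Big)
\]
are non-empty and $[\lambda_1(\Omega^{k+1}),\nu_d(\Omega^{k+1})]\subset I_k$.
This is possible by \eqref{eq:block}: given $I_k$, we take a domain for which
$\nu_d/\lambda_1$ is smaller than the ratio of the endpoints of $I_k$, and we
dilate it. As $\nu_d<\lambda_2$ for the new domain, $I_{k+1}$ is non-empty.

Let $\Omega$ be a disjoint union of translates of $\Omega^1,\ldots,\Omega^n$.
By construction,
\[
\lambda_k(\Omega)=\lambda_1(\Omega^k)\ \text{ for }k\leq n,\ \ \ \
\lambda_{n+1}(\Omega)=\min_{j\leq n}\lambda_2(\Omega^j).
\]
The numbers $\nu_d(\Omega^k)$ increase with $k$, and therefore
\[
\nu_{dk}(\Omega)\leq\nu_d(\Omega^k)<\lambda_{k+1}(\Omega),\ \ \ k=1,\ldots,n.
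\]
Lemma \ref{l:ball} transfers these finitely many strict inequalities to a
smooth domain diffeomorphic to a ball. The other inequalities in
\eqref{eq:maind} hold for every domain, by \eqref{eq:trivial}. The last
statement of the theorem follows as in the proof of Theorem \ref{th1}.
\hfill$\square$

\medskip

We end with a consequence for elasticity. For $\tau\geq0$ the $k$-th Dirichlet
eigenvalue of the Lam\'e operator $-\Delta-\tau\nabla\dive$ lies between
$\lambda_{\lceil k/d\rceil}$ and $\nu_k$, by the min-max principle. On the
domain of Theorem \ref{t:higher}, each interval $[\lambda_k,\lambda_{k+1})$
with $k\leq n$ therefore contains exactly $d$ Lam\'e eigenvalues, for every
$\tau\geq0$.

\end{document}
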